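\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Nonlinear transverse instability of $b$-KP waves]{Nonlinear transverse instability of periodic $b$-KP waves of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

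\begin{abstract}
The $b$-KP equation is a quasilinear model of Kadomtsev--Petviashvili type. It includes the Camassa--Holm--KP ($b=2$) and Degasperis--Procesi--KP ($b=3$) equations. For these two equations, and for either sign of the transverse dispersion, we prove that every smooth nonconstant periodic line wave is nonlinearly unstable, under both localized and co-periodic perturbations. There is no condition on the amplitude or the period, and no exceptional wave. The result extends to $-1<b\le 5/2$ for $b$-KP-I, and to all $b>1$ but one explicit value for $b$-KP-II. In the latter case we find infinitely many bands of unstable transverse wave numbers, which we detect through a complex singularity of the wave profile.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Trains of straight, parallel crests are among the basic patterns of nonlinear dispersive media. They are described by periodic traveling waves of equations in one space variable. Such a description is reliable only if the crests stay straight when they are slightly disturbed along their length. Deciding whether they do is the problem of transverse stability.

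For solitary waves the problem goes back to Kadomtsev and Petviashvili \cite{KP}. For their equations it is understood at the nonlinear level: the KdV soliton is unstable under the KP-I flow \cite{RT1} and stable under the KP-II flow \cite{MT}. The periodic KdV waves follow the same pattern at the spectral level. They are unstable for KP-I \cite{JZ,Ha,HSS} and stable for KP-II \cite{HLP}, the latter result being a consequence of integrability. Small periodic waves of related models are studied in \cite{HW,BKP,LHC}.

We consider the $b$-KP equation
\begin{equation}\label{bKP}
\left[(1-\p_x^2)u_t+(b+1)uu_x+\kappa u_x-bu_xu_{xx}-uu_{xxx}\right]_x+\sigma u_{yy}=0,\qquad b,\kappa\in\R,
\end{equation}
called $b$-KP-I if $\sigma=-1$ and $b$-KP-II if $\sigma=1$. It is built on the $b$-family of \cite{HS}. The value $b=2$ gives the CH-KP equation, which arises for elastic plates \cite{Ch} and shallow water \cite{GLLY}. The value $b=3$ gives the DP-KP equation.

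Line solitary waves of CH-KP-I are nonlinearly unstable \cite{CJ}, and small ones of CH-KP-II are linearly stable \cite{GLP}. The transverse stability of the smooth periodic waves is listed as an open problem in \cite{GLP}. Our starting point is the work of Chen, Fan, Wang and Xu \cite{CFWX}, who analyzed the spectrum at periodic waves of small amplitude. If $k$ is the wave number, they found a long-wave instability when
\[
\sigma(b+1)\left[b+1+(7-2b)k^2\right]<0,
\]
together with further instabilities for $b$-KP-I. For CH-KP-II and DP-KP-II this criterion gives no instability, as the analogy with KP-II would suggest. There remain, however, infinitely many eigenvalue collisions. As explained in \cite{CFWX}, resolving them would require expansions of arbitrarily high order in the amplitude.

This leaves three questions: whether the waves of $b$-KP-II are stable, what happens at large amplitude, and whether the spectrum governs the nonlinear flow. We answer all three for a range of $b$ that contains $2$ and $3$.

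\subsection{Main results}

A \emph{periodic wave} is a solution $u=\phi(x-ct)$ of \eqref{bKP} with $\phi$ smooth, periodic and nonconstant. We write $2X$ for its minimal period. Perturbations are defined on
\[
\Omega=\R^2\quad\text{(localized)}\qquad\text{or}\qquad \Omega=(\R/2X\Z)\times\R\quad\text{(co-periodic)}.
\]

\begin{definition}\label{def nonlin}
A periodic wave is nonlinearly unstable on $\Omega$ if there is a real $v_0\in\bigcap_sH^s(\Omega)$ with the following property. For every integer $s\ge4$ there are $\delta,C>0$ such that, for all small $\varepsilon>0$, the solution $u$ of \eqref{bKP} with data $\phi+\varepsilon v_0$ exists in $\phi(x-ct)+C([0,t_\varepsilon];H^s(\Omega))$ up to a time $t_\varepsilon\le C|\log\varepsilon|$ at which
\[
\|\p_yu(t_\varepsilon)\|_{L^2(\Omega)}\ge\delta .
\]
\end{definition}

The solution thus moves away from every state that is independent of $y$, and in particular from all translates of the wave.

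\begin{theorem}\label{thm main}
Let $1<b\le\frac52$ or $b=3$, and let $\sigma=\pm1$. Then every periodic wave of \eqref{bKP} is nonlinearly unstable, for both choices of $\Omega$.
\end{theorem}

In particular CH-KP-II and DP-KP-II, unlike KP-II, have no stable periodic wave. Theorem \ref{thm main} follows from the next two theorems, which cover more values of $b$. They are stated for waves with $\phi<c$, a class that contains the small waves of \cite{CFWX}. For $b>0$ every periodic wave is brought into this class by a reflection, which may reverse $\sigma$ (Remark \ref{rem sign}).

We call $\ell\ne0$ an \emph{unstable wave number} if the equation linearized at the wave has a nonzero solution $e^{\lambda t+i\ell y}v(x-ct)$ with $\lambda>0$ and $v$ of period $2X$. Let $b_*\approx3.65$ be the unique solution in $(1,\infty)$ of
\begin{equation}\label{bstar}
\sin\frac{\pi}{4b+2}+\sin\frac{5\pi}{4b+2}=1 .
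\end{equation}
Existence, uniqueness and the bound $b_*>3$ hold because $\sin\theta+\sin5\theta$ is strictly concave on $[0,\pi/6]$, equals $0$ and $1$ at the endpoints, and exceeds $1$ at $\pi/14$.

\begin{theorem}[Spectral instability]\label{thm spec}
Let $\phi<c$ be any periodic wave.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\sigma=-1$, and let $-1<b\le\frac52$ or $b=3$. Then every sufficiently small $\ell\neq0$ is an unstable wave number.
\item Let $\sigma=1$, $b>1$ and $b\ne b_*$. Then for every sufficiently large integer $n$ there is a nonempty open interval of unstable wave numbers with an endpoint at
\[
\ell_n=\Big(\frac{n\pi}{Z}\Big)^2+O(1),\qquad Z=\frac12\int_0^{2X}(c-\phi)^{-1/4}\,dx .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[From spectral to nonlinear instability]\label{thm nonlin}
Let $b\in\R$, $\sigma=\pm1$, and let $\phi<c$ be a periodic wave that is spectrally unstable in the sense of Definition \ref{def spec}. Then it is nonlinearly unstable on $\R^2$. If the unstable mode is co-periodic, then it is also nonlinearly unstable on $(\R/2X\Z)\times\R$.
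\end{theorem}

Theorem \ref{thm nonlin} also turns each spectral instability found in \cite{CFWX} into a nonlinear one. We do not decide the values of $b$ omitted from Theorem \ref{thm spec}. By the criterion quoted above, part (a) cannot hold for all waves when $b>7/2$ or $b<-1$.

Let us describe the proofs. Steady perturbations are eigenfunctions of a fourth-order periodic operator $\cP$, with eigenvalue $\sigma\ell^2$. A simple eigenvalue of $\cP$ produces an instability. This principle is related to the criterion of \cite{RT2} and to the orientation index of \cite{JZ}. We use it in a form that needs no Hamiltonian structure. For $b$-KP-I we determine the sign of the index at every amplitude by writing it as a covariance.

For $b$-KP-II the large eigenvalues of $\cP$ come in pairs, which correspond to the collisions of the Fourier modes $\pm n$ in \cite{CFWX}. The main point is to show that these pairs split. We move the equation to a line in the complex plane that passes through the nearest singularity of the wave. There a double eigenvalue would force a connection coefficient of an exactly solvable equation to vanish, and this is \eqref{bstar}. The use of complex singularities to detect exponentially small reflection is classical for second-order equations \cite{PK}.

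For Theorem \ref{thm nonlin} we follow the scheme of Grenier \cite{Gr}, which was applied to transverse instability in \cite{RT1,CJ} and to localized perturbations of periodic waves in \cite{JLL}. The additional ingredient is a semigroup bound that is uniform as the Floquet exponent tends to zero, where $\p_x^{-1}$ is singular.

Section \ref{sec waves} describes the waves and their complex continuation. Section \ref{sec form} sets up the spectral problem. Theorem \ref{thm spec} is proved in Section \ref{sec per} and Theorem \ref{thm nonlin} in Section \ref{sec nonlin}. Two elementary inequalities are deferred to Appendix \ref{app}.

\subsection{Notations}
We write $\p=\p_x$ and $\Lambda=(1-\p^2)^{-1}$. In a product of operators, a function acts by multiplication. For $|\xi|\le\pi/(2X)$, the space $L^2_\xi$ consists of the locally square integrable functions with $v(x+2X)=e^{2i\xi X}v(x)$, and $\langle\cdot,\cdot\rangle$ is the inner product over one period. The orthogonal projection of $L^2_\xi$ onto the complement of $e^{i\xi x}$ is denoted by $\Pi$. For $\xi=0$, the operator $\p^{-1}$ acts on $\Pi L^2_0$, the periodic functions of zero mean. Multiplicities of eigenvalues are algebraic.

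\section{Periodic traveling waves of arbitrary amplitude}\label{sec waves}

\subsection{The profile equation}
With $m=u-u_{xx}$, the bracket in \eqref{bKP} equals $m_t+um_x+(bm+\kappa)u_x$. For a periodic wave it is constant and has zero mean. Setting $\rho=c-\phi$ and $m=\phi-\phi''$, we obtain
\begin{equation}\label{prof0}
\rho m'+(bm+\kappa)\rho'=0 .
\end{equation}
Hence $|\rho|^b(bm+\kappa)$ is constant on each component of $\{\rho\ne0\}$.

\begin{remark}\label{rem sign}
If $b>0$, then $\rho$ has no zero. Otherwise $bm+\kappa=0$, that is $\rho''=\rho-(c+\kappa/b)$, on every component of $\{\rho\neq0\}$. A nontrivial solution of this equation that vanishes at both ends of an interval has the sign of $c+\kappa/b$ inside and nonzero slope at the ends. The adjacent component would then have the opposite sign, which is impossible. Moreover, the map $u(x,y,t)\mapsto-u(-x,y,t)$ changes the signs of $\kappa$, $\sigma$, $c$ and $\rho$. So Theorems \ref{thm spec} and \ref{thm nonlin} imply Theorem \ref{thm main}.
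\end{remark}

From now on $\rho>0$. Then $bm+\kappa=A\rho^{-b}$ for a constant $A$, and \eqref{prof0} becomes
\begin{equation}\label{H}
\cH\rho'=0,\qquad \cH:=-\p^2+1-A\rho^{-b-1}.
\end{equation}
Pairing with $\rho'$ shows that $A>0$. Two integrations give
\begin{equation}\label{R}
\rho''=\tfrac12R'(\rho),\qquad \rho'^2=R(\rho),\qquad\text{where}\quad R''(r)=2-2Ar^{-b-1}.
\end{equation}
Thus $\rho$ oscillates between two simple zeros $0<\rho_1<\rho_2$ of $R$. After a translation, $\rho(0)=\rho_1$, $\rho(X)=\rho_2$, $\rho'>0$ on $(0,X)$, and $\rho$ is even about both $0$ and $X$.

For $b>1$ we have
\begin{equation}\label{Rb}
R(r)=r^2-2Kr+E-Br^{1-b},\qquad B=\frac{2A}{b(b-1)}>0,
\end{equation}
with constants $K$ and $E$. Since $R(+\infty)=+\infty$ and $R'''>0$, there is exactly one more positive zero $\rho_3>\rho_2$, and it is simple. Descartes' rule of signs gives $K>0$ and $E>0$.

\subsection{Continuation to a complex strip}
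In this subsection $b>1$. We put
\[
z=\int_0^x\rho^{-1/4}dx,\qquad h=\int_0^{\rho_1}\frac{dr}{r^{1/4}|R(r)|^{1/2}},\qquad \vartheta=\frac{2\pi}{b+1},\qquad \nu=\frac4{2b+1}.
\]
As a function of $z$, the profile $\rho$ is even and has period $2Z$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem ray}
On the ray $\arg r=\vartheta$, the function $r^{-3/2}R(r)$ takes no value in $[0,\infty)$.
\end{lemma}

It allows us to locate the nearest singularities of the wave.

\begin{lemma}\label{lem strip}
The function $\log\rho$ extends, as a holomorphic $2Z$-periodic function of $z$, to a neighborhood of
\[
\mathcal S=\{0\le\Im z\le h\}\setminus(ih+2Z\Z).
\]
In the variable $\zeta=i(z-ih)$ it extends further to small $\zeta\neq0$ with $|\arg\zeta|\le3\pi/4$, and there $\rho=C\zeta^{\nu}(1+o(1))$ as $\zeta\to0$, with $C>0$.
\end{lemma}

\begin{proof}
We first count the zeros of $R$ in the sector $|\arg r|<\vartheta$. By Lemma \ref{lem ray}, the argument of $r^{-3/2}R$ on the ray $\arg r=\vartheta$ can be chosen continuously in $(0,2\pi)$. It tends to $\vartheta/2$ at infinity and to $\pi+\vartheta/2$ at the origin. Each of the two bounding rays therefore contributes $\pi$ to the variation of $\arg R$. A large arc contributes $4\vartheta$ and a small arc $2(b-1)\vartheta$, in the limit. The total is $6\pi$, so the only zeros are $\rho_1,\rho_2,\rho_3$.

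Consequently
\[
F(r)=\int_{\rho_1}^r s^{-1/4}R(s)^{-1/2}\,ds,
\]
with the integrand positive on $(\rho_1,\rho_2)$, is holomorphic in $\Sigma=\{0<\arg r<\vartheta\}$. It is continuous up to the boundary, including $0$ and $\infty$. It maps $[0,\rho_1]$, $[\rho_1,\rho_2]$ and $[\rho_2,\rho_3]$ onto the segments $[ih,0]$, $[0,Z]$ and $[Z,Z+ih']$ for some $h'>0$, and $\Im F=h'$ on $[\rho_3,\infty]$.

On the ray $\arg r=\vartheta$ we have $dF/d\log|r|=(r^{-3/2}R)^{-1/2}$. This is never real by Lemma \ref{lem ray}, and its argument tends to $\pi/2-\vartheta/4$ as $r\to0$. Hence $\Im F$ increases strictly along the ray, from $h$ to $h'$. In particular $h'>h$.

The curve $F(\p\Sigma)$ thus avoids the rectangle $\{0<\Re z<Z,\ 0<\Im z\le h\}$ and winds once around each of its points. By the argument principle, each point in a neighborhood of the rectangle has exactly one preimage in $\Sigma$, which depends holomorphically on it. The local behavior of $F$ along $(0,\rho_3)$ shows that this inverse extends continuously, with positive values, to the bottom and to the vertical sides except at $ih$. On the bottom it equals $\rho$. Schwarz reflection gives the first assertion.

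Near $r=0$,
\[
i(F(r)-ih)=\int_0^rs^{-1/4}(-R(s))^{-1/2}ds=\nu B^{-1/2}r^{1/\nu}(1+o(1)),\qquad|\arg r|\le\vartheta .
\]
Since $\vartheta/\nu=\pi-\vartheta/4>3\pi/4$, inversion gives the second assertion.
\end{proof}

\section{Formulation of the spectral problem}\label{sec form}

We work in the frame that moves with the wave. Insert $u=\phi+\varepsilon e^{\lambda t+i\ell y}v(x)$ in \eqref{bKP}, and use $bm+\kappa=A\rho^{-b}$ and \eqref{prof0}. At first order in $\varepsilon$ this gives
\begin{equation}\label{pencil}
\lambda\,\p(1-\p^2)v+\cP v=\mu v,\qquad \cP:=-\p\,\rho^{1-b}\,\p\,\rho^{b}\,\cH,\qquad \mu:=\sigma\ell^2 .
\end{equation}
The operator $\cP=\rho\,\p^4+(b+1)\rho'\p^3+\cdots$ has real coefficients and preserves parity.

\begin{definition}[Transverse spectral instability]\label{def spec}
The wave is spectrally unstable if \eqref{pencil} has a nonzero solution $v\in L^2_\xi$ for some real $\xi$, some $\ell\ne0$ and some $\lambda$ with $\Re\lambda>0$. The mode is co-periodic if $\xi=0$.
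\end{definition}

Equation \eqref{bKP} has the evolution form
\begin{equation}\label{evol}
u_t+uu_x+\p\Lambda\Big(\frac b2u^2+\frac{3-b}2u_x^2+\kappa u\Big)+\sigma\Lambda\p^{-1}u_{yy}=0 .
\end{equation}
For $\mu\ne0$, periodic solutions of \eqref{pencil} have zero mean. So \eqref{pencil} is equivalent to $\cA(\xi,\ell)v=\lambda v$, posed in $L^2_\xi$ if $\xi\ne0$ and in $\Pi L^2_0$ if $\xi=0$, where
\begin{equation}\label{A}
\begin{split}
\cA(\xi,\ell)&=\p\rho-\p\Lambda\big(b\phi+\kappa+(3-b)\phi'\p\big)+\mu\Lambda\p^{-1}\\
&=\rho\,\p+(b-2)\rho'+\mathcal C+\mu\Lambda\p^{-1}.
\end{split}
\end{equation}
Here $\mathcal C=(3-b)\Lambda\rho'-\p\Lambda\big(b\phi+\kappa+(3-b)\rho''\big)$ has order $-1$. The term $\mu\Lambda\p^{-1}$ is skew-adjoint. Hence there is a constant $C_0>0$, independent of $\xi$ and $\ell$, such that all eigenvalues satisfy
\begin{equation}\label{C0}
\Re\lambda<C_0 .
\end{equation}

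Let $M(\lambda,\mu)$ be the monodromy matrix of \eqref{pencil} over one period. The eigenvalues are the zeros of the entire function
\[
\cE(\lambda,\mu,\xi)=\det\big(M(\lambda,\mu)-e^{2i\xi X}\big).
\]
We use the standard fact that the order of a zero of the characteristic determinant of an ordinary differential operator equals the multiplicity of the eigenvalue \cite[Chapter I]{Na}. It applies to $\cE(0,\cdot,0)$ and the operator $\cP$ on $L^2_0$.

\begin{lemma}\label{lem parity}
Equation \eqref{pencil} has a nonzero periodic solution with $\lambda>0$ in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu$ lies in a suitable one-sided neighborhood of a simple real eigenvalue $\mu_0\ne0$ of $\cP$ on $L^2_0$.
\item $\mu<0$ is not an eigenvalue of $\cP$ on $L^2_0$, and the number of eigenvalues in $(-\infty,\mu)$, counted with multiplicity, is odd.
\end{enumerate}
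\end{lemma}

\begin{proof}
The function $\cE(\lambda,\mu,0)$ is real for real $\lambda$ and $\mu$. It suffices to show that it has opposite signs at $\lambda=0$ and $\lambda=C_0$. By \eqref{C0}, the sign of $\cE(C_0,\mu,0)$ is constant on each of the half-lines $\pm\mu>0$. Since $\cE(0,\cdot,0)$ changes sign at $\mu_0$, we get (i).

For real $\lambda$ the operator $\lambda\p(1-\p^2)$ is skew-symmetric. By G\aa rding's inequality, $\cE(\cdot,\mu,0)$ therefore has no real zero when $\mu$ is very negative. For such $\mu$ the two signs agree, and (ii) follows.
\end{proof}

\section{Periodic perturbations}\label{sec per}

In this section $\cP$ acts on $L^2_0$. We call an eigenvalue even or odd if it belongs to the restriction of $\cP$ to the even or odd functions.

\subsection{$b$-KP-I equation}

\begin{lemma}\label{lem odd}
For every $b$, the odd eigenvalues of $\cP$ lie in $[0,\infty)$.
\end{lemma}

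\begin{proof}
On odd functions, both $-\p\rho^{1-b}\p$ and $\cH$ carry Dirichlet conditions on $[0,X]$. The first operator is positive. The second is nonnegative, because $\rho'>0$ lies in its kernel. For $\epsilon>0$, the inverse of $-\p\rho^{1-b}\p\rho^b(\cH+\epsilon)$ is therefore a product of a positive function and of the Green operators of two positive Sturm--Liouville problems. Such a product has an oscillation kernel, so all its eigenvalues are real and positive \cite[Chapter IV]{GK}. Now let $\epsilon\to0$.
\end{proof}

To treat the even eigenvalues, write
\[
R(r)=(r-\rho_1)(\rho_2-r)\Psi(r),
\]
so that $\Psi>0$ on $[\rho_1,\rho_2]$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem Psi}
If $-1<b\le\frac52$, then $\Psi'<0$ and $\Psi'^2+2\Psi(\Psi''+b\Psi'/r)>0$ on $[\rho_1,\rho_2]$.
\end{lemma}

\begin{lemma}\label{lem even}
If $-1<b\le\frac52$, then the number of even eigenvalues of $\cP$ in $(-\infty,0)$, counted with multiplicity, is odd.
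\end{lemma}

\begin{proof}
With $p=-\rho^b\cH v$, the equation $\cP v=\mu v$ reads
\begin{equation}\label{sys}
v''=(1-A\rho^{-b-1})v+\rho^{-b}p,\qquad p'=\rho^{b-1}q,\qquad q'=\mu v .
\end{equation}
Even periodic solutions are those with $v'=q=0$ at $0$ and $X$. Let $(v_j,p_j,q_j)$, $j=1,2$, be the even solutions with $(v,p)(0)=(1,0)$ and $(0,1)$, respectively. The characteristic determinant is
\[
\Delta(\mu)=(v_1'q_2-v_2'q_1)(X)=\mu\Big(v_1'(X)\int_0^Xv_2\,dx-v_2'(X)\int_0^Xv_1\,dx\Big).
\]

Deform the three coefficients in \eqref{sys} linearly to $0,1,1$. By G\aa rding's inequality, no very negative eigenvalue occurs along the way. The final problem is $v''''=\mu v$. It has no negative eigenvalue, and its determinant is $-\mu X^2+O(\mu^2)$. Therefore $\Delta(\mu)>0$ for very negative $\mu$. Since $\Delta(0)=0$, it remains to prove that $\Delta'(0)>0$.

Let $\mu=0$ and $\eta(r)=\int_{\rho_1}^rs^{-b}ds$. Then $p_1=0$ and $p_2=1$, and by \eqref{H} and \eqref{sys},
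\[
\Big(\frac{v_j}{\rho'}\Big)'=\frac{f_j(\rho)}{\rho'^2},\qquad f_1=-\rho''(0),\quad f_2=\eta .
\]
For a smooth function $f(r)$, let $I(f)$ be the constant term in the expansion of $\int_\epsilon^{X-\epsilon}f(\rho)\rho'^{-2}dx$ in powers of $\epsilon$. A boundary term that is odd about its endpoint does not contribute to this constant. Differentiating $v_j/\rho'$ and $(\rho_2-\rho)v_j/\rho'$ thus gives
\[
v_j'(X)=\rho''(X)I(f_j),\qquad\int_0^Xv_j\,dx=I\big((\rho_2-r)f_j\big).
\]
As $\rho''(0)>0>\rho''(X)$, we obtain
\begin{equation}\label{Delta}
\Delta'(0)=|\rho''(0)\rho''(X)|\,\big(I(r)I(\eta)-I(1)I(r\eta)\big).
\end{equation}

Put $w=\Psi^{-3/2}$ and $d=\rho_2-\rho_1$. Then $\rho'^{-2}dx=w\,[(r-\rho_1)(\rho_2-r)]^{-3/2}dr$ with $r=\rho(x)$. We integrate by parts, using the primitives $[(r-\rho_1)/(\rho_2-r)]^{\pm1/2}$. The boundary terms are odd in $x$ about the endpoints, so
\[
I\big((r-\rho_1)f\big)=-\frac2d\int_{\rho_1}^{\rho_2}(fw)'\sqrt{\frac{r-\rho_1}{\rho_2-r}}\,dr,\qquad
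I\big((\rho_2-r)f\big)=\frac2d\int_{\rho_1}^{\rho_2}(fw)'\sqrt{\frac{\rho_2-r}{r-\rho_1}}\,dr .
\]
By Lemma \ref{lem Psi}, $d\varpi=w'\,[(r-\rho_1)(\rho_2-r)]^{-1/2}dr$ is a positive measure. With $G=(\eta w)'/w'$, the last two formulas yield
\[
I(r)I(\eta)-I(1)I(r\eta)=\frac2{d^2}\iint(r-s)\big(G(r)-G(s)\big)\,d\varpi(r)\,d\varpi(s).
\]
Finally, $G=\eta-\frac23r^{-b}\Psi/\Psi'$, and
\[
G'=\frac{r^{-b}}{3\Psi'^2}\Big(\Psi'^2+2\Psi\big(\Psi''+b\Psi'/r\big)\Big)>0
\]
by Lemma \ref{lem Psi}. Hence \eqref{Delta} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm spec}\,\textup{(a)}]
For $-1<b\le\frac52$, combine Lemmas \ref{lem odd} and \ref{lem even} with Lemma \ref{lem parity}\,(ii).

For $b=3$ we use the Hamiltonian structure. By \eqref{A}, $\cA(0,\ell)=J\cK$ on $\Pi L^2_0$, where
\[
J=\p\Lambda(4-\p^2),\qquad \cK=\Pi\mathcal L+\ell^2\big[-\p^2(4-\p^2)\big]^{-1},\qquad \mathcal L=\rho-(3c+\kappa)(4-\p^2)^{-1}.
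\]
The operator $\cK$ is bounded, self-adjoint, and coercive up to a compact term. Its restriction $\cK_o$ to odd functions is positive for large $\ell$. By Lemma \ref{lem odd} it has no kernel for any $\ell\neq0$. So $\cK_o$ is positive and boundedly invertible for all $\ell\ne0$.

From $\cP\rho'=0$ and parity we get $\mathcal L\rho'=0$. Differentiation gives $\mathcal L\rho''=-\rho'^2$. Thus $\langle\mathcal L\rho'',\rho''\rangle=0$ while $\Pi\mathcal L\rho''\ne0$. It follows that the form of $\mathcal L$ is negative at some even function of zero mean. The same is true of $\cK$ if $\ell$ is small.

On even functions of zero mean, the form of $\mathcal M=-J^{-1}\cK_o^{-1}J^{-1}$ is equivalent to $\|v\|_{H^{-1}}^2$. Also $\langle\cK v,v\rangle\ge\rho_1\|v\|^2_{L^2}-C\|v\|^2_{H^{-1}}$. The quotient $\langle\cK v,v\rangle/\langle\mathcal Mv,v\rangle$ therefore attains a negative minimum $-\lambda^2$, with $\lambda>0$. A minimizer satisfies $\cK v=-\lambda^2\mathcal Mv$. Then $v+\lambda\cK_o^{-1}J^{-1}v$ is an eigenfunction of $J\cK$ with eigenvalue $\lambda$.
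\end{proof}

\subsection{$b$-KP-II equation}
Let $b>1$. In the variable $z$, the operator $\cP$ begins with $\p_z^4+(b-\frac12)(\log\rho)_z\p_z^3$. The substitution $v=\rho^{(1-2b)/8}\psi$ therefore turns $\cP v=\mu v$ into
\begin{equation}\label{normal}
\psi_{zzzz}+a_2\psi_{zz}+a_1\psi_z+a_0\psi=\mu\psi .
\end{equation}
The coefficients are polynomials in powers of $\rho$ and in derivatives of $\log\rho$. By Lemma \ref{lem strip} they are periodic and holomorphic near $\mathcal S$.

\subsubsection{The equation at the singularity}
By \eqref{H},
\[
\cP=\p\,\rho^{1-b}\,\p\,\frac{\rho^b}{\rho'}\,\p\,\rho'^2\,\p\,\frac1{\rho'},\qquad \p=\rho'\frac d{d\rho}.
\]
Near $z=ih$ we have $\rho\sim C\zeta^\nu$ and $\rho'^2\sim-B\rho^{1-b}$. By Cauchy's estimates these relations can be differentiated for $|\arg\zeta|\le\pi/2$. Hence $a_j=(\alpha_j+o(1))\zeta^{j-4}$ with constants $\alpha_j$, and the limiting operator is obtained by replacing each factor with its leading power.

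Applied to $v=\rho^{\alpha}$, the four derivatives in the limiting operator produce the factors
\[
\alpha-\tfrac{1-b}2,\qquad \alpha-b,\qquad \alpha-1,\qquad \alpha-\tfrac{3b+1}2 .
\]
The corresponding exponent of $\psi$ in the variable $\zeta$ is $\nu(\alpha+\frac{2b-1}8)$. Write $\mu=k^4$ and rescale by $z=ih-i\tau/k$. As $k\to+\infty$, equation \eqref{normal} then converges, locally uniformly on $\{\tau\neq0:|\arg\tau|\le\pi/2\}$, to
\begin{equation}\label{model}
\prod_{j=1}^4(\tau\p_\tau-\beta_j)\psi=\tau^4\psi,\qquad
\{\beta_j\}=\Big\{\frac32\pm\nu b,\ \frac32\pm\frac{\nu(b-1)}2\Big\}.
\end{equation}

The next lemma says that a wave $e^{\tau}$ cannot pass the singularity without producing a wave $e^{-\tau}$.

\begin{lemma}\label{lem model}
Let $b>1$ and $b\ne b_*$. Let $\psi$ solve \eqref{model} for $|\arg\tau|\le\pi/2$. Suppose that $\psi$ remains bounded and $\psi-\psi'+\psi''-\psi'''\to0$, both as $\tau\to i\infty$ and as $\tau\to-i\infty$. Then $\psi=0$.
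\end{lemma}

\begin{proof}
Equation \eqref{model} is solved by the Meijer function $G^{4,0}_{0,4}\big((\tau/4)^4\big)$ with parameters $\beta_j/4$. Since $\sum\beta_j=6$, Barnes' asymptotic formula \cite[Section 5.7]{Lu} states that a constant multiple $g$ of this function satisfies
\[
g(\tau)=e^{-\tau}(1+o(1)),\qquad|\tau|\to\infty,
\]
uniformly in closed subsectors of $|\arg\tau|<5\pi/4$. This formula can be differentiated.

The rotation $(\mathcal R\psi)(\tau)=\psi(e^{i\pi/2}\tau)$ acts on the solutions of \eqref{model}, regarded as functions of $\log\tau$. Put $g_j=\mathcal R^jg$. On the ray $\arg\tau=\pi/2$,
\[
g_{-2}\sim e^{\tau},\qquad g_{-1}\sim e^{-|\tau|},\qquad g_0\sim e^{-\tau},\qquad g_1\sim e^{|\tau|}.
\]
These four functions form a basis, and the hypotheses give $\psi\in\operatorname{span}(g_{-2},g_{-1})$. The ray $\arg\tau=-\pi/2$ gives in the same way $\psi\in\operatorname{span}(g_{2},g_{1})$. If $\psi\ne0$, we obtain a nontrivial linear relation among $g_{-2},\dots,g_2$ in which $g_0$ does not occur.

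The relation among these five functions is unique up to a factor. It is given by the Cayley--Hamilton identity for $\mathcal R$, applied to $g_{-2}$. By the Frobenius expansions at $\tau=0$, the eigenvalues of $\mathcal R$ are $e^{i\pi\beta_j/2}$. With $\theta=\pi/(4b+2)$, the coefficient of $g_0$ is therefore
\begin{equation}\label{stokes}
\sum_{j<l}e^{i\pi(\beta_j+\beta_l)/2}
=-i\Big(2+4\cos(\pi-2\theta)\cos\big(\tfrac\pi2-3\theta\big)\Big)=-2i\,(1-\sin\theta-\sin5\theta).
\end{equation}
This is nonzero for $b\ne b_*$, so $\psi=0$.
\end{proof}

\begin{remark}
For the cnoidal waves of KP-II, the corresponding operator behaves like $\p^2(\p^2-12x^{-2})$ at a pole. Its exponents are $-3,2,3,4$, and the sum in \eqref{stokes} vanishes. This agrees with the stability theorem of \cite{HLP}.
\end{remark}

\subsubsection{Short wavelength transverse perturbations}

\begin{proposition}\label{prop split}
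Let $b>1$ and $b\ne b_*$. For all sufficiently large $\mu>0$, the periodic solutions of $\cP v=\mu v$ form a space of dimension at most one.
\end{proposition}

\begin{proof}
Suppose that, for a sequence $k\to\infty$, equation \eqref{normal} with $\mu=k^4$ has two independent $2Z$-periodic solutions. They extend to periodic solutions on the simply connected set $\mathcal S$. We study them on the top segment $z=ih+s$, $0<s<2Z$. Put $d(s)=\min(s,2Z-s)$ and
\[
Y_\omega(s)=\frac14\sum_{j=0}^3(k\omega)^{-j}\,\p_z^j\psi(ih+s),\qquad\omega\in\{1,i,-1,-i\}.
\]
Since $|a_j|\le Cd^{\,j-4}$ on the segment, \eqref{normal} gives
\begin{equation}\label{Y}
|Y_\omega'-k\omega Y_\omega|\le\frac{C|Y|}{k\,d^2}\qquad\text{where } kd\ge1,
\end{equation}
with $C$ independent of $k$.

Because there are two independent periodic solutions, we can choose a nonzero one with $Y_{-i}(Z)=0$. We normalize it by
\begin{equation}\label{norm}
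\sup_{kd\ge1}|Y|=1 .
\end{equation}
Integrating \eqref{Y} from $s=Z$ gives
\begin{equation}\label{Y-}
|Y_{-i}|\le\frac C{kd}\qquad\text{where } kd\ge1 .
\end{equation}

The rescaled functions $\psi(ih-i\tau/k)$ have bounded Cauchy data at $\tau=i$. Along a subsequence they converge with their derivatives, locally uniformly on $\{\tau\neq0:|\arg\tau|\le\pi/2\}$, to a solution $\psi_\infty$ of \eqref{model}. The ray $\arg\tau=\pi/2$ corresponds to the left end of the segment. By periodicity, the ray $\arg\tau=-\pi/2$ corresponds to the right end. On both rays $|\tau|=kd$, and $4Y_{-i}$ converges to $\psi_\infty-\psi_\infty'+\psi_\infty''-\psi_\infty'''$. So \eqref{norm}, \eqref{Y-} and Lemma \ref{lem model} give $\psi_\infty=0$.

Consequently, for each fixed $S>1$, we have $Y\to0$ uniformly on $\{1\le kd\le S\}$. On the interval $\{kd\ge S\}$, integrate \eqref{Y} from the right endpoint for $\omega=1$ and from the left endpoint for the other three values. All exponential factors then have modulus at most one, so $|Y|\le o(1)+C/S$ there. For large $S$ this contradicts \eqref{norm}.
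\end{proof}

\begin{proof}[Proof of Theorem \ref{thm spec}\,\textup{(b)}]
On even $2Z$-periodic functions, $\p_z^4$ has the simple eigenvalues $(n\pi/Z)^4$, with spacing of order $n^3$. If $C$ is large, then for all large $n$,
\[
\big\|(a_2\p_z^2+a_1\p_z+a_0)(\p_z^4-\mu)^{-1}\big\|<1\qquad\text{on the circle }|\mu-(n\pi/Z)^4|=Cn^2 .
\]
Thus this circle encloses exactly one even eigenvalue $\mu_n$ of $\cP$, counted with multiplicity. It is real, since $\cP$ is real. By Proposition \ref{prop split} it is not an odd eigenvalue when $n$ is large. So $\mu_n$ is a simple eigenvalue of $\cP$ on $L^2_0$. Apply Lemma \ref{lem parity}\,(i) and put $\ell_n=\sqrt{\mu_n}$.
\end{proof}

\section{Non-periodic perturbations: nonlinear instability}\label{sec nonlin}

\subsection{Reformulation}
We now prove Theorem \ref{thm nonlin}, treating both choices of $\Omega$ together. On the cylinder all functions are taken to have zero mean in $x$. By \eqref{evol}, the perturbation $v=u-\phi$ satisfies, in the moving frame,
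\begin{equation}\label{nl}
v_t=\cA v+\cQ(v,v),\qquad \cQ(v,w)=-\tfrac12(vw)_x-\tfrac12\p\Lambda\big(bvw+(3-b)v_xw_x\big).
\end{equation}
Here $\cA$ is given by \eqref{A} with $\mu$ replaced by $-\sigma\p_y^2$. Both $\cA$ and $\cQ$ preserve the zero mean condition.

The term $\sigma\Lambda\p^{-1}\p_y^2$ is a skew-adjoint Fourier multiplier. We interpret it through its unitary group, and it does not contribute to energy estimates in $H^s$. The nonlocal part of $\cQ$ is bounded from $H^s\times H^s$ to $H^s$ for integers $s\ge4$, and from $L^2\times H^4$ to $L^2$. To see this, write the terms of highest order as
\[
w_x\,\p^\alpha v_x=\p(w_x\p^\alpha v)-w_{xx}\p^\alpha v,
\]
and use that $\p^2\Lambda$ is bounded.

The estimates for \eqref{nl} are thus those of the Burgers equation with bounded lower-order terms. The classical energy method shows that $\cA$ generates a group on each $H^s$. It also shows that \eqref{nl} has a unique local solution in $H^s$, $s\ge4$, which continues as long as its norm stays bounded. See \cite{GLLY} for the CH-KP equation on a zero background.

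The Fourier transform in $y$ and the Bloch transform in $x$ decompose $\cA$ into the operators $\cA(\xi,\ell)$. Up to a null set, the parameters are $\ell\ne0$ together with $\xi\ne0$ on the plane, or $\xi=0$ on the cylinder. Let $\gamma_0$ be the supremum of the real parts of the eigenvalues of these operators. Then
\[
0<\gamma_0\le C_0 .
\]
The lower bound is the hypothesis of the theorem. On the plane we also use that an unstable zero of $\cE(\cdot,\mu,0)$ persists for small $\xi\ne0$, by Hurwitz's theorem.

\subsection{Growth of the linear flow}

\begin{lemma}\label{lem group}
Let $\gamma>\gamma_0$, $L>0$ and $s\in\mathbb N_0$. There is a constant $C$ such that
\[
\|e^{t\cA}v\|_{H^s(\Omega)}\le Ce^{\gamma t}\|v\|_{H^s(\Omega)},\qquad t\ge0,
\]
whenever the Fourier transform of $v$ in $y$ is supported in $|\ell|\le L$.
\end{lemma}

\begin{proof}
All constants below are uniform in $\xi$ and in $0<|\ell|\le L$. On the cylinder the range of $1-\Pi$ is omitted from the space. Let $\cD_0=\rho\p+(b-2)\rho'$ and $\cD=\Pi\cD_0\Pi$. By \eqref{A},
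\begin{equation}\label{split}
\cA(\xi,\ell)=\cD-\frac{i\mu}{\xi(1+\xi^2)}(1-\Pi)+\mathcal C',
\end{equation}
where $\mathcal C'$ is uniformly bounded from $H^j$ to $H^{j+1}$ for every $j\geq0$. In particular, its Hilbert--Schmidt norm on $L^2_\xi$ is uniformly bounded.

We use the equivalent inner product $\langle W\cdot,\cdot\rangle$, where
\[
W=(1-\Pi)+\Pi\rho^{2b-5}\Pi .
\]
The singular middle term of \eqref{split} is skew-adjoint for this product. The operator $\rho^{2b-5}\cD_0$ is skew-adjoint in $L^2_\xi$, and $W\cD$ differs from $\Pi\rho^{2b-5}\cD_0\Pi$ by a uniformly bounded operator of rank at most one. Hence
\[
\cA(\xi,\ell)=\cA_0+\mathcal B,
\]
with $\cA_0$ skew-adjoint for the new product and $\mathcal B$ uniformly bounded in the Hilbert--Schmidt norm.

For $\Re\lambda>0$ let $T(\lambda)=\mathcal B(\lambda-\cA_0)^{-1}$, so that $\|T(\lambda)\|_{HS}\le C/\Re\lambda$. Consider the regularized determinant $D(\lambda)=\det_2(1-T(\lambda))$. In the half-plane $\Re\lambda>\gamma_0$ it is holomorphic, uniformly bounded, and has no zeros. Moreover $|D|\ge1/2$ when $\Re\lambda$ exceeds a uniform constant. Harnack's inequality for the positive harmonic function $C-\log|D|$ then gives a uniform positive lower bound for $|D|$ on $\Re\lambda\ge\gamma$.

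Carleman's inequality \cite[Section XI.6]{DS} states that
\[
\big\|{\det}_2(1-T)\,(1-T)^{-1}\big\|\le\exp\big(\tfrac12+\tfrac12\|T\|_{HS}^2\big).
\]
So the resolvent of $\cA(\xi,\ell)$ is uniformly bounded on $\Re\lambda\ge\gamma$. The same follows for $\cA$ on the subspace $|\ell|\le L$ of $L^2(\Omega)$. By the Gearhart--Pr\"uss theorem \cite{Pr}, such a resolvent bound in a Hilbert space implies $\|e^{t\cA}\|\le Ce^{\gamma t}$. This proves the case $s=0$.

Derivatives in $y$ are bounded on this subspace. For derivatives in $x$, observe that $\cD$ commutes with the first two terms of \eqref{split}, so that $[\cD,\cA]$ is bounded on every $H^s$. Also $\|v\|_{H^{s+1}}$ is equivalent to $\|\cD v\|_{H^s}+\|v\|_{H^s}$. Duhamel's formula for $\cD v$ thus passes from $s$ to $s+1$ at the cost of a factor $1+t$. This factor is harmless, because $\gamma>\gamma_0$ is arbitrary.
\end{proof}

\subsection{Onset of nonlinear instability}

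\begin{proof}[Proof of Theorem \ref{thm nonlin}]
Fix $\gamma_1$ and $\gamma$ with $\gamma_1<\gamma_0<\gamma<2\gamma_1$. There is an eigenvalue with real part larger than $\gamma_1$ at some parameter $(\xi,\ell)$ with $\ell>0$. On the cylinder, $\xi$ is fixed at $0$ in what follows.

We first choose a smooth branch of eigenvalues. For nearby parameters, the total multiplicity of the zeros of $\cE$ in a small disc around this eigenvalue is constant. Restrict to the open set on which the number of distinct zeros is maximal. There each zero has locally constant multiplicity, and so it is a smooth function $\lambda(\xi,\ell)$. Restrict further to an open set on which the rank of $M-e^{2i\xi X}$ is maximal. We obtain a smooth family of eigenfunctions $V(x;\xi,\ell)$, normalized in $L^2_\xi$, with $\Re\lambda\ge\gamma_1$.

Let $\chi\not\equiv0$ be a real smooth function with compact support in this set, and define
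\[
v_1(t)=\Re\int\chi(\xi,\ell)\,e^{\lambda(\xi,\ell)t+i\ell y}\,V(x;\xi,\ell)\,d\xi\,d\ell,\qquad v_0=v_1(0),\qquad g(t)=\|v_1(t)\|_{L^2}.
\]
The integration in $\xi$ is omitted on the cylinder. The integral and its complex conjugate have disjoint supports in $\ell$. By Plancherel's theorem, $g^2$ is therefore a constant multiple of $\int\chi^2e^{2t\Re\lambda}$. For $0\le t'\le t$ and every $s$ it follows that
\begin{equation}\label{g}
g(t')\le e^{-\gamma_1(t-t')}g(t),\qquad\|v_1(t)\|_{H^s}\le C_s\,g(t),\qquad\|\p_yv_1(t)\|_{L^2}\ge c_0\,g(t),
\end{equation}
with $c_0>0$.

For $j\ge2$ define $v_j$ by
\[
\p_tv_j=\cA v_j+\sum_{l=1}^{j-1}\cQ(v_l,v_{j-l}),\qquad v_j(0)=0 .
\]
Each $v_j$ has bounded support in $\ell$. By induction on $j$, Lemma \ref{lem group} and \eqref{g} give, for every $s$,
\begin{equation}\label{vj}
\|v_j(t)\|_{H^s}\le C\int_0^te^{\gamma(t-t')}g(t')^j\,dt'\le C_{j,s}\,g(t)^j,
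\end{equation}
because $j\gamma_1>\gamma$. Therefore $v^{N}=\sum_{j=1}^N\varepsilon^jv_j$ solves \eqref{nl} up to an error $O((\varepsilon g)^{N+1})$ in every $H^s$, as long as $\varepsilon g\le1$.

Fix $s\ge4$. Let $v$ be the solution of \eqref{nl} with data $\varepsilon v_0$, and put $\tilde v=v-v^N$. The energy estimate reads
\[
\frac d{dt}\|\tilde v\|_{H^s}\le C_1\big(1+\|v^N\|_{H^{s+1}}+\|\tilde v\|_{H^s}\big)\|\tilde v\|_{H^s}+C(\varepsilon g)^{N+1},\qquad\tilde v(0)=0,
\]
where $C_1$ does not depend on $N$. Choose $N$ so that $(N+1)\gamma_1>3C_1$. For a small $\delta_0>0$ and for $\varepsilon<\delta_0/g(0)$, define $t_\varepsilon$ by $\varepsilon g(t_\varepsilon)=\delta_0$. Then $t_\varepsilon\le C|\log\varepsilon|$ for small $\varepsilon$ by \eqref{g}, and $\|v^N\|_{H^{s+1}}\le1$ on $[0,t_\varepsilon]$.

As long as $t\le t_\varepsilon$ and $\|\tilde v\|_{H^s}\le1$, Gronwall's inequality and \eqref{g} give
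\[
\|\tilde v(t)\|_{H^s}\le C\int_0^te^{3C_1(t-t')}\big(\varepsilon g(t')\big)^{N+1}dt'\le C\big(\varepsilon g(t)\big)^{N+1}.
\]
If $\delta_0$ is small, independently of $\varepsilon$, the right side is less than $1$. So the solution exists and satisfies this bound on all of $[0,t_\varepsilon]$. By \eqref{g} and \eqref{vj},
\[
\|\p_yu(t_\varepsilon)\|_{L^2}=\|\p_yv(t_\varepsilon)\|_{L^2}\ge c_0\delta_0-C\delta_0^2\ge\tfrac12c_0\delta_0,
\]
after decreasing $\delta_0$ once more.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem ray} and Lemma \ref{lem Psi}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem ray}]
Suppose that $r^{-3/2}R(r)\ge0$ at $r=se^{i\vartheta}$ with $s>0$. Since $e^{i(1-b)\vartheta}=e^{2i\vartheta}$, formula \eqref{Rb} gives
\[
s^2-Bs^{1-b}-2Kse^{-i\vartheta}+Ee^{-2i\vartheta}=\alpha e^{-i\vartheta/2}\qquad\text{for some }\alpha\ge0 .
\]
Recall that $0<\vartheta<\pi$. Taking imaginary parts gives $Ks\le E\cos\vartheta$. In particular $\vartheta<\pi/2$, that is $b>3$. Multiplying by $e^{i\vartheta}$ before taking imaginary parts gives $s^2>E$. Together these imply $K^2<E\cos^2\vartheta$, so
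\begin{equation}\label{tan}
E-K^2>K^2\tan^2\vartheta .
\end{equation}

Now let $r_0\in(\rho_2,\rho_3)$ be a critical point of $R$. Then $(b-1)Br_0^{-b}=2(K-r_0)$, so $r_0<K$. The inequality $R(r_0)<0$ becomes
\[
E-K^2<-(K-r_0)^2+\frac{2r_0(K-r_0)}{b-1}\le\frac{r_0^2}{(b-1)^2}<\frac{K^2}{(b-1)^2}.
\]
This contradicts \eqref{tan}, because $\tan\vartheta>2\pi/(b+1)>1/(b-1)$ for $b>3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem Psi}]
In terms of second divided differences, $\Psi(r)=-R[\rho_1,\rho_2,r]$.

Let $-1<b<2$. Then $r^{-b-1}$ is a positive multiple of $\int_0^\infty t^{1-b}(r+t)^{-3}dt$. By \eqref{R}, there is a constant $C>0$ such that
\[
\Psi(r)=-1+C\int_0^\infty\frac{t^{1-b}\,dt}{(t+\rho_1)(t+\rho_2)(t+r)},\qquad
-r^b\Psi'(r)=C\int_0^\infty\frac{s^{1-b}\,ds}{(rs+\rho_1)(rs+\rho_2)(1+s)^2}.
\]
The last expression is positive and decreasing in $r$. Hence $\Psi'<0$ and $\Psi''+b\Psi'/r>0$, which proves the claim.

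Let $2\le b\le\frac52$. We have $r\Psi=-(rR)[\rho_1,\rho_2,r]$. By \eqref{Rb},
\[
r\Psi(r)=2K-\rho_1-\rho_2-r+Bf[\rho_1,\rho_2,r],\qquad f(r)=r^{2-b}.
\]
Since $f'''\le0\le f''''$, it follows that $(r\Psi)'<0\le(r\Psi)''$. In other words, $0<\Psi<-r\Psi'$ and $\Psi''\ge-2\Psi'/r$. Therefore
\[
\Psi'^2+2\Psi\big(\Psi''+b\Psi'/r\big)\ge\Psi'^2-2(b-2)\frac{\Psi|\Psi'|}{r}\ge|\Psi'|\Big(|\Psi'|-\frac\Psi r\Big)>0 .\qedhere
\]
\end{proof}

\end{document}
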